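# Tight Bounds for Scheduling and Allocation on Hypercubes and Meshes

Claude

*Autonomous unpublished manuscript*

## Abstract

A parallel job often needs processors that form a particular shape, such as a subcube of a hypercube or a box in a mesh. In 1993, Feldmann, Kao, Sgall, and Teng studied how to schedule such jobs online when the jobs have dependencies. On $N$ processors, they obtained competitive ratio $O(\log N/\log\log N)$ for hypercubes and $O((\log N/\log\log N)^d)$ for $d$-dimensional meshes. Of these networks, only the one-dimensional mesh came with a matching lower bound.

We prove that both upper bounds are optimal, for every fixed $d$, and even among randomized algorithms.

We also give tight bounds for the companion allocation problem, in which requests must be placed immediately and are later freed. On meshes, the optimal deterministic and randomized ratios are $\Theta(\log^d N)$. On hypercubes, the optimal randomized ratio for workloads of quasi-polynomial length is $\Theta(\log N/\log\log\log N)$. Thus an allocator that uses arbitrarily oriented subcubes can beat every buddy system by an unbounded factor.

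## 1 Introduction

Dividing a parallel machine among jobs is a basic problem in online algorithms [CS87, DH91, FST94, FKST93]. When the machine has a network structure, counting idle processors is not enough. A job may need a subcube or a submesh, and a few badly placed jobs can intersect every region of the required shape.

In the **scheduling problem** of Feldmann, Kao, Sgall, and Teng [FKST93], each job requests a shape and becomes available once its predecessors finish. Its running time is unknown until it completes, and it cannot be interrupted. The scheduler may use **virtualization**, running a job on a smaller region with a proportional slowdown. The goal is to minimize the makespan.

In the **allocation problem**, requests can be neither delayed nor shrunk. Each must be placed on arrival in one of a sequence of identical machines, where it stays until it is freed. The goal is to use few machines.

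**Classical results: tight bounds in one dimension.** On a line of $N$ processors, the optimal competitive ratio for scheduling is $\Theta(\log N/\log\log N)$ [FKST93], and randomization does not improve it [Sga96]. Allocation on a line is a form of dynamic storage allocation, for which Robson proved that the optimal deterministic ratio is logarithmic [Rob71, Rob74]. Luby, Naor, and Orda proved a randomized lower bound within a $\log\log$ factor of this [LNO96], and Bender et al. recently removed that factor [BCF+26].

**Beyond one dimension.** Feldmann et al. also gave schedulers with ratio $O(\log N/\log\log N)$ on hypercubes and $O((\log N/\log\log N)^d)$ on $d$-dimensional meshes, and left their optimality unresolved (see also the survey [Sga98]). To our knowledge, no superconstant lower bound was known for hypercubes, and no bound exceeding the one-dimensional one was known for meshes.

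For allocation on hypercubes, the standard method is the buddy system, which uses only subcubes whose free coordinates are the low-order ones. This treats the hypercube as a line. Considerable work has gone into allocators that recognize more subcubes [CS87, CT90, DH91], but we know of no result showing that these improve the asymptotic competitive ratio.

**This paper: tight bounds on hypercubes and meshes.** Our main result closes both scheduling gaps. Every randomized scheduler has competitive ratio

$$\Omega\!\left(\frac{\log N}{\log\log N}\right)\text{ on hypercubes,}\qquad \Omega\!\left(\Big(\frac{\log N}{\log\log N}\Big)^{d}\right)\text{ on $d$-dimensional meshes.}$$

These bounds hold even if each job has at most one immediate predecessor and there are only two running times. The scheduler may use every subcube and may rotate boxes.

For allocation on meshes, we show that the optimal ratio is $\Theta(\log^d N)$. This is achieved by rounding side lengths to powers of two and giving each shape its own machines. No way of sharing space among shapes saves more than a constant factor in the worst case.

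On hypercubes, sharing does help. We give a randomized allocator with ratio

$$O\!\left(\frac{\log N}{\log\log\log N}\right)$$

and prove a matching lower bound. The upper bound assumes an oblivious adversary and a limit on the length of the workload, which is larger than any quasi-polynomial in $N$. We do not determine the deterministic ratio for hypercube allocation. It lies between this bound and $O(\log N)$.

| Problem | Machine | Optimal ratio | Lower bound | Upper bound |
|---|---|---|---|---|
| Scheduling | Hypercube | $\Theta(\log N/\log\log N)$ | Theorem 4.1 | [FKST93] |
| Scheduling | $d$-dim. mesh | $\Theta((\log N/\log\log N)^d)$ | Theorem 4.1 | [FKST93] |
| Allocation | $d$-dim. mesh | $\Theta(\log^d N)$ | Theorem 5.1 | Lemma 6.1 |
| Allocation | Hypercube | $\Theta(\log N/\log\log\log N)$ | Theorem 5.1 | Theorem 6.2 |

*Table 1: Summary of results. All lower bounds apply to randomized algorithms. The first three upper bounds are deterministic. The last is randomized and has the length limit described above.*

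**Related work.** Feldmann, Sgall, and Teng studied scheduling on these networks without dependencies [FST94]. In that setting, randomization gives an asymptotic improvement on meshes [Sga96]. Bischof and Mayr studied dependencies under restrictions on the running times [BM01]. Later lower bounds for parallel jobs with dependencies exploit imperfect speedup [MP14, PS23] or rigid resource demands [DS25]. In our model speedup is perfect up to the requested size, and a constant ratio is possible if the network is complete [FKST93].

Dynamic packing of rectangles has been studied in models that allow items to be moved [EL10, FRS17]. Gao, Rosenberg, and Sitaraman studied a related allocation problem in which submachines may overlap and the goal is to minimize the load [GRS96]. Section 3 identifies the earlier techniques that our proofs use.

## 2 Preliminaries

Logarithms are base 2, $N$ is sufficiently large, and $n=\log N$. The mesh dimension $d$ is fixed, and hidden constants may depend on it.

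The **hypercube** has processor set $\{0,1\}^n$. Its **regions** are the $3^n$ subcubes, obtained by fixing some coordinates and leaving the others free. The **shape** of a subcube is its dimension. The **mesh** has processor set $[\ell]^d$, where $N=\ell^d$ and we take $\ell$ to be a power of two. Its regions are the axis-parallel boxes, of which there are at most $N^2$. The shape of a box is its list of side lengths. The **size** of a region or shape is its number of processors.

Our lower bounds allow the online algorithm to permute the axes of a box. Our offline solutions and upper bounds never do so. The results therefore hold with or without rotations.

**Scheduling.** A job has a shape, of some size $p$, and a running time $t>0$. It may run on any region $Q$ that fits inside its shape: a subcube of no larger dimension, or a box obtained by shortening zero or more sides. It then has exclusive use of $Q$ for $tp/|Q|$ consecutive time units. We call $p/|Q|$ the **slowdown**. The scheduler learns of a job and its shape when its predecessors have finished, and learns its running time only on completion. The cost is the time at which the last job finishes.

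**Allocation.** There are machines $1,2,\ldots$, each a copy of the same hypercube or mesh. A **workload** is a sequence of requests and frees. Each request must immediately receive a region of its shape within one machine, disjoint from the regions of all other live requests. The cost is the largest index of a machine used. If the live requests ever have total size $X$, then the optimal cost is at least $\lceil X/N\rceil$.

An algorithm has **competitive ratio** $c$ if its expected cost on each fixed input is at most $c$ times the offline optimum $\mathrm{OPT}$. By Yao's principle, a lower bound of $c$ follows from any input distribution on which every deterministic algorithm has expected cost at least $c\,\mathbb E[\mathrm{OPT}]$.

We use two elementary facts. First, random variables $Y_1,\ldots,Y_K$ satisfy

$$\mathbb E\big[\max_i Y_i\big]\le \max_i\mathbb E[Y_i]+\Big(\sum_i\operatorname{Var}Y_i\Big)^{1/2}, \tag{1}$$

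since the largest deviation from a mean is at most the Euclidean norm of all the deviations. Second, let $P$ and $Q$ be boxes, in any orientation, with side lengths $a_1\le\dots\le a_d$ and $b_1\le\dots\le b_d$. Then

$$|P\cap Q|\le (a_k/b_k)\,|Q|\qquad\text{for every }k. \tag{2}$$

Indeed, $P$ has length at most $a_k$ along $k$ axes, and $Q$ has length at least $b_k$ along $d-k+1$ axes, so some axis has both properties.

## 3 Technical Overview

### 3.1 Warmup: Scheduling on the Hypercube

Consider $K$ successive levels of jobs, in which the requested size grows by a polylogarithmic factor from each level to the next. A level has just enough jobs to fill the machine, and one hidden job unlocks the next level. Most jobs take time $1$, but a random $1/K^2$ fraction take time $K^2$. Hiding a critical job, and using long jobs as obstacles, are ideas from the one-dimensional lower bounds [FKST93, Sga96].

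On a line, obstacles cut the machine into short intervals. A hypercube has no such decomposition, but it has only $3^n$ regions. By a union bound, every region that meets many jobs of a level also meets a long one. So, for $K^2$ time units, a region that is available to a later level consists mostly of processors that the earlier levels did not use.

The regions used by a single level at different times may overlap arbitrarily, so this statement need not hold for their union. We therefore count *work*. Each level performs half of its work on processors that no earlier level used. These sets of processors are disjoint, so a typical level has only $O(N/K)$ of them and takes time $\Omega(K)$. An offline scheduler can postpone the long jobs and finish a level in constant expected time.

The argument needs only that an earlier shape cannot cover much of a later shape. On a mesh, it suffices for the later shape to be much longer *along one axis*, even if it has smaller volume. This gives $(\log N/\log\log N)^d$ usable shapes, up to a constant factor.

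### 3.2 Allocation

**Lower bounds.** Our workloads request one shape per round and randomly thin the earlier rounds, as in [LNO96]. To bound the reuse of space, we use an estimate from [BCF+26]: multiply the volume of the regions that an earlier round filled densely by the probability that such a region is completely vacated. That paper applies the estimate within a tree of dyadic intervals. Our regions do not form a tree, so we apply it directly to the set of processors ever used.

On a mesh, the order of the shapes matters. Shapes that are $\Delta$ rounds apart must differ by a factor $\operatorname{poly}(\Delta)$ along some axis. A lexicographic order would lose $\log\log N$ factors. We instead traverse a product of Cantor-like sets of constant density in bit-interleaved (Morton) order.

On a hypercube, a region has many possible orientations. Paying for these forces consecutive dimensions to differ by $\Theta(\log\log n)$, which leaves $\Theta(n/\log\log n)$ rounds.

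**A matching upper bound.** In a random subset of the hypercube of constant density, most points lie in subcubes of dimension about $\log\log n$. This is familiar from the study of random Boolean functions [Pip03]. If the free space stayed random, then that many consecutive dimensions could share it.

The difficulty is that each placement depends on earlier placements, including those that have since been freed. We pad each placement with random extra points, so that every point is covered with exactly the same probability whatever the history. This is a version of the equalizing coin flips of the semi-random method [MR02]. It makes the state of any small set of points nearly independent, however long the workload has been running.

## 4 Tight Lower Bounds for Scheduling

**Theorem 4.1.** *Every randomized online scheduler has competitive ratio $\Omega(\log N/\log\log N)$ on the hypercube, and $\Omega((\log N/\log\log N)^d)$ on the $d$-dimensional mesh.*

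We deduce both bounds from one statement. Consider a machine with $R$ regions, and, for a positive integer $K$, set

$$s=\lceil K^2\ln(12KR)\rceil .$$

A **$K$-ladder** is a sequence of shapes $\sigma_1,\ldots,\sigma_K$, of sizes $p_1,\ldots,p_K\le N/K^2$, with two properties.

1. **Tiling.** The machine can be partitioned into $K$ zones of $N/K$ processors, such that every $\sigma_i$ tiles every zone.
2. **Separation.** Let $i<j$. If a job of shape $\sigma_i$ may run on $P$, and a job of shape $\sigma_j$ may run on $Q$ with slowdown at most $K^2$, then $|P\cap Q|\le |Q|/(2Ks)$.

**Theorem 4.2.** *On a machine with a $K$-ladder, every randomized online scheduler has competitive ratio at least $K/640$.*

### 4.1 The Adversarial Job System

There are $K$ **phases**, each consisting of $K$ **levels**. The $i$-th level of each phase has $m_i=N/p_i$ labeled jobs of shape $\sigma_i$.

- Each job is independently **long**, with running time $K^2$, with probability $1/K^2$. Otherwise it is **short**, with running time $1$.
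- In each level, a uniformly random job is the **key**, chosen independently of everything else.
- The key is the sole immediate predecessor of every job in the next level. The last level of a phase is followed by the first level of the next phase.

**Lemma 4.3.** $\mathbb E[\mathrm{OPT}]\le 5K^2$.

*Proof.* First process the levels in order. For each level, tile the machine and run the key together with all the short jobs. This takes expected time at most $2$ per level, or $2K^2$ in total.

All remaining jobs are now available. Run those of shape $\sigma_i$ in zone $i$, in batches of $\mu_i=m_i/K\ge K$. The total number $X_i$ of long jobs of that shape is binomial with mean $\mu_i$, so $\operatorname{Var}(X_i/\mu_i)\le 1/K$. By (1), we have $\mathbb E[\max_i\lceil X_i/\mu_i\rceil]\le 3$. The zones work in parallel, and each batch takes time $K^2$. ∎

### 4.2 Proof of Theorem 4.2

Fix a deterministic scheduler and one phase. In this subsection, "level $i$" refers to that phase. We order jobs by start time, breaking ties by label.

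**Lemma 4.4.** *With probability at least $11/12$, the following holds for every level $i$ and every region $Q$. If at least $s$ jobs of level $i$ are placed on regions that meet $Q$, then one of the first $s$ such jobs is long.*

*Proof.* Condition on all the keys. The running time of a job has no effect on the execution before the job starts, so we may draw it just after the job is placed. Each successive level-$i$ job whose region meets $Q$ is then long with conditional probability $1/K^2$. The statement fails for a given pair $(i,Q)$ with probability at most $(1-K^{-2})^s\le 1/(12KR)$. A union bound finishes the proof. ∎

Let $r_i$ be the time at which level $i$ becomes available, and let $r_{K+1}$ be the time at which the key of level $K$ finishes. Write $\tau_i=r_{i+1}-r_i$. Let $D_i$ be the set of level-$i$ jobs that finish by time $r_{i+1}$, and let $x_i=|D_i|/m_i$.

**Lemma 4.5.** *With probability at least $1/3$, we have $\sum_i x_i\ge K/4$.*

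*Proof.* Fix all running times and the keys of all levels before level $i$. Consider the execution on the job system truncated after level $i$. It finishes the jobs of level $i$ in an order that does not depend on which of them is the key. The true execution agrees with it until that key finishes. The key has a uniformly random position in the order, so $\mathbb E[x_i]\ge 1/2$.

Thus $\sum_i x_i$ lies in $[0,K]$ and has mean at least $K/2$, which implies the lemma. ∎

**Lemma 4.6.** *If the events of Lemmas 4.4 and 4.5 both occur, then $\sum_i\tau_i\ge K^2/32$.*

*Proof.* We may assume that $r_{K+1}-r_1=\sum_i\tau_i<K^2$. Every job of $D_i$ runs within $[r_i,r_{i+1}]$, and so has slowdown less than $K^2$. Let $U_i$ be the union of the regions of the jobs in $D_i$, and define the disjoint sets

$$W_j=U_j\setminus(U_1\cup\dots\cup U_{j-1}).$$

Let $Q$ be the region of a job in $D_j$, and let $i<j$. We claim that $Q$ meets the regions of fewer than $s$ jobs of $D_i$. Otherwise, Lemma 4.4 gives a long job that starts during $[r_i,r_{i+1}]$ on a region meeting $Q$. That job is still running at time $r_{K+1}$, so $Q$ is unavailable throughout $[r_j,r_{j+1}]$, a contradiction.

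By separation, $|Q\cap U_i|\le |Q|/(2K)$. Summing over $i<j$ shows that at least half of $Q$ lies in $W_j$.

Whatever its slowdown, each job of $D_j$ consumes at least $p_j$ units of processor-time. At least half of this is spent on $W_j$, during an interval of length $\tau_j$. Hence

$$|W_j|\,\tau_j\ge |D_j|\,p_j/2=x_jN/2 .$$

Using $x_j\le1$, the Cauchy–Schwarz inequality, and $\sum_j|W_j|\le N$, we obtain

$$\frac K4\le\sum_j\sqrt{x_j}\le\sum_j\sqrt{\frac{2|W_j|\tau_j}{N}}\le\Big(2\sum_j\tau_j\Big)^{1/2}.\qquad∎$$

*Proof of Theorem 4.2.* Each phase lasts at least $K^2/32$ with probability at least $1/3-1/12=1/4$. The $K$ phases occupy consecutive time intervals, so the expected makespan is at least $K^3/128$. Lemma 4.3 and Yao's principle give the theorem. ∎

### 4.3 Proof of Theorem 4.1

**The hypercube.** Let $g=\lceil 7\log n\rceil$, let $K$ be the largest power of two that is at most $n/(2g)$, and let $\sigma_i$ have dimension $ig$. Then $p_i\le\sqrt N\le N/K^2$, and fixing $\log K$ coordinates gives the zones.

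Since $R=3^n$ and $K\le n$, we have $2Ks\le 4n^4$. For $P$ and $Q$ as in the separation property,

$$|P\cap Q|\le|P|\le K^2\,2^{-g}|Q|\le n^{-5}|Q|\le |Q|/(2Ks).$$

So there is a ladder with $K=\Theta(n/\log n)$.

**The mesh.** Let $b$ be the smallest power of two that is at least $n^{5d+2}$, and let $h=\lfloor\log\ell/(2\log b)\rfloor=\Theta(n/\log n)$. Each nondecreasing vector $u\in[h]^d$ defines a shape with sides $b^{u_1},\ldots,b^{u_d}$. There are at least $h^d/d!$ such vectors. List $K$ of them in lexicographic order, where $K$ is the largest possible power of two.

All sides are powers of two and are at most $\sqrt\ell$. Thus $p_i\le\sqrt N\le N/K^2$, and slabs of thickness $\ell/K$ serve as zones.

Since $R\le N^2$ and $K\le n^d$, we have $2Ks\le4n^{3d+1}$. If $u$ precedes $v$, then $v_k>u_k$ for some $k$. Take $P$ and $Q$ as in the separation property. The $k$-th shortest side of $P$ is at most $b^{u_k}$. No side of $Q$ was shortened by more than a factor of $K^2$, so its $k$-th shortest side is at least $b^{v_k}/K^2$. By (2),

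$$|P\cap Q|\le (K^2/b)\,|Q|\le n^{-3d-2}|Q|\le|Q|/(2Ks).$$

So there is a ladder with $K=\Theta((n/\log n)^d)$. In both cases, Theorem 4.2 completes the proof. ∎

Appendix A recalls the matching algorithm of [FKST93].

## 5 Lower Bounds for Allocation

**Theorem 5.1.** *Every randomized online allocator has competitive ratio $\Omega(\log^d N)$ on the $d$-dimensional mesh, and $\Omega(\log N/\log\log\log N)$ on the hypercube. Both bounds hold for workloads with at most $N^2$ operations.*

The workloads use only power-of-two side lengths. The case $d=1$, which is essentially the bound of [BCF+26], therefore also gives an $\Omega(\log N)$ bound for randomized buddy systems on the hypercube.

### 5.1 The Adversarial Workload

Fix shapes $\sigma_1,\ldots,\sigma_K$, each of which tiles a machine, with $2\le K\le\operatorname{polylog}N$. Set $M=K^2N$ and

$$\rho_\Delta=(\Delta+1)^{-2},\qquad\text{so that}\qquad\sum_{\Delta\ge1}\rho_\Delta<2/3 .$$

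Round $j$ first performs its frees, and then makes requests of shape $\sigma_j$ with total size $M$. Each request has an independent random lifetime, chosen so that a round-$i$ request survives the frees of round $i+\Delta$ with probability $\rho_\Delta$. There are at most $2KM\le N^2$ operations.

**Lemma 5.2.** $\mathbb E[\mathrm{OPT}]\le4M/N$.

*Proof.* Let $Y_j$ be the total live size at the end of round $j$. Then $\mathbb E[Y_j]\le2M$ and $\operatorname{Var}Y_j\le 2MN$, so (1) gives $\mathbb E[\max_jY_j]\le3M$.

Group the requests by their first and last live rounds. There are at most $K^2$ groups. Pack each group into machines of its own, filling all but at most one, and reuse these machines when the group is freed. The cost is at most $\max_jY_j/N+K^2$. ∎

Fix a deterministic allocator. Inside each allocated region we will specify a **core**, which is determined by the region and contains exactly a $\gamma$ fraction of it. Let $\mathcal C_j$ be the family of all possible round-$j$ cores, over all machines. Let $U_i$ be the union of the actual round-$i$ cores, so that $|U_i|=\gamma M$.

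For $i<j$, call a set $Q\in\mathcal C_j$ **$i$-heavy** if $|Q\cap U_i|>\rho_{j-i}|Q|$. Call it **$i$-vacated** if no round-$i$ request whose core meets $Q$ survives the frees of round $j$. Let $F_{ij}$ be the sum of $|Q|$ over all $Q\in\mathcal C_j$ with both properties.

The round-$i$ cores are chosen before any round-$i$ request is freed, so they are independent of the round-$i$ lifetimes. Conditioned on these cores, a set $Q\in\mathcal C_j$ that meets $t$ of them satisfies

$$\Pr[Q\text{ is $i$-vacated}]\le e^{-\rho_{j-i}t}. \tag{3}$$

**Lemma 5.3.** *If $\mathbb E[F_{ij}]\le\rho_{j-i}\gamma M$ for all $i<j$, then the allocator has expected cost at least $(\gamma K/36)\,\mathbb E[\mathrm{OPT}]$.*

*Proof.* The actual round-$j$ cores are disjoint, and each is $i$-vacated for every $i<j$. Those that are $i$-heavy for some $i$ therefore have expected total size at most $\sum_{i<j}\mathbb E[F_{ij}]\le2\gamma M/3$. Each of the others has at least a third of its processors outside $U_1\cup\dots\cup U_{j-1}$.

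So each round adds at least $\gamma M/9$ processors to $\bigcup_i U_i$ in expectation. The expected cost is at least $\gamma KM/(9N)$, and Lemma 5.2 applies. ∎

### 5.2 Meshes

We first construct the sequence of shapes.

**Lemma 5.4.** *There are $K=\Omega(\log^d\ell)$ nondecreasing vectors $u(1),\ldots,u(K)\in\{0,\ldots,\log\ell-1\}^d$ such that, whenever $i<j$, some coordinate $k$ satisfies*

$$u_k(j)-u_k(i)\ge\log(d!)+8\log(j-i+1).$$

*Proof.* Let $c=d^2+8d$. For $t\ge0$, define $G_t=S_t+c(t+1)$, where $S_t=\sum_{t'<t}G_{t'}$. Then $S_{t+1}=2S_t+c(t+1)$, which gives

$$S_h=c\,2^h\sum_{t<h}(t+1)2^{-(t+1)}\le 2c\,2^h .$$

Choose the largest $h$ with $2cd\,2^h<\log\ell$, and let $K=2^{dh}=\Theta(\log^d\ell)$. Write $i-1$ in base $2^d$, with digits numbered $0,\ldots,h-1$ starting from the least significant. Let $\beta_{t,k}(i)$ be the $k$-th bit of digit $t$, and set

$$u_k(i)=(k-1)S_h+\sum_{t<h}\beta_{t,k}(i)\,G_t .$$

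Each vector is nondecreasing, with entries at most $dS_h<\log\ell$.

For $i<j$, let $t$ be the most significant digit in which $i-1$ and $j-1$ differ. Some $k$ has $\beta_{t,k}(i)=0$ and $\beta_{t,k}(j)=1$. Hence

$$u_k(j)-u_k(i)\ge G_t-S_t\ge d^2+8d(t+1).$$

This suffices, because $\log(d!)\le d^2$ and $j-i+1\le2^{d(t+1)}$. ∎

*Proof of Theorem 5.1 for meshes.* Let $\sigma_i$ have sides $2^{u_k(i)+1}$ for $k\in[d]$. An interval of length $2a$ contains an aligned interval of the form $(ta,(t+1)a]$. Taking the first such interval along each axis defines a core, with $\gamma=2^{-d}$. The family $\mathcal C_j$ is contained in a union of at most $d!$ partitions of the machines, one for each orientation.

Fix $i<j$, write $\rho=\rho_{j-i}$, and condition on the round-$i$ cores. In each partition, the $i$-heavy sets have total size at most $\gamma M/\rho$. By Lemma 5.4 and (2), a round-$i$ core covers at most a $\rho^4/d!$ fraction of any $Q\in\mathcal C_j$. So an $i$-heavy set meets at least $d!/\rho^3$ cores. By (3), it is $i$-vacated with probability at most $e^{-d!/\rho^2}\le\rho^2/d!$. Therefore

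$$\mathbb E[F_{ij}]\le d!\cdot\frac{\gamma M}{\rho}\cdot\frac{\rho^2}{d!}=\rho\gamma M,$$

and Lemma 5.3 gives a ratio of $\Omega(K)=\Omega(\log^dN)$. ∎

### 5.3 Hypercubes

*Proof of Theorem 5.1 for hypercubes.* Let $g=\lceil8\log\log n\rceil$ and $K=\lfloor n/g\rfloor$, and let $\sigma_i$ have dimension $ig$. Each region is its own core, so $\gamma=1$.

Fix $i<j$ and condition on the round-$i$ regions. Write $\Delta=j-i$, $\rho=\rho_\Delta$, $D=\Delta g$, and $p=2^{ig}$. Suppose that a round-$i$ region $P$ meets some $Q\in\mathcal C_j$. Define their **offset** $a$ to be the number of coordinates that are free in $P$ and fixed in $Q$. Then $|P\cap Q|=2^{-a}p$, while $|Q|=2^Dp$.

Let $t_a(Q)$ count the round-$i$ regions that meet $Q$ with offset $a$. If $Q$ is $i$-heavy, then $\sum_a2^{-a}t_a(Q)>\rho2^D$. Since $\sum_{a\ge0}2^{-a/2}<4$, some $a$ satisfies

$$t_a(Q)\ge\rho\,2^{D+a/2}/4. \tag{4}$$

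Given $P$, a subcube $Q$ that meets it with offset $a$ is specified by fixing $a$ of its free coordinates and freeing $D+a$ of its fixed coordinates. There are at most $(2n)^an^{D+a}$ ways to do this. The subcubes satisfying (4) for a given $a$ therefore have sizes summing to at most

$$(M/p)\cdot(2n)^an^{D+a}\cdot2^Dp\le M(2n)^{D+2a}.$$

By (3),

$$\mathbb E[F_{ij}]\le M\sum_{a\ge0}(2n)^{D+2a}\exp\!\big(-\rho^2\,2^{D+a/2}/4\big). \tag{5}$$

We have $\rho\ge4^{-\Delta}$, so $\rho^2/4\ge2^{-D/2}$ once $g\ge12$. Put $y=D+2a\ge g$. For large $n$,

$$\rho^2\,2^{D+a/2}/4\ \ge\ 2^{y/4}\ \ge\ 2^{y/8}\log n\ \ge\ y\ln(4n).$$

The corresponding term in the sum in (5) is thus at most $2^{-y}$. It follows that $\mathbb E[F_{ij}]\le 2^{1-D}M\le\rho M$. Lemma 5.3 gives a ratio of $\Omega(n/\log\log n)$. ∎

## 6 Upper Bounds for Allocation

We begin with the standard **segregated allocator**. On a mesh, it rounds each side up to a power of two, and on a hypercube it does no rounding. Each machine is dedicated to one rounded shape and tiled by slots of that shape. A new machine is opened only when all slots of the required shape are full.

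**Lemma 6.1.** *The segregated allocator has ratio $O(\log^dN)$ on the mesh. On the hypercube, if the total live size never exceeds $kN$ for an integer $k$, it uses at most $k$ machines per requested dimension.*

*Proof.* If the live requests of one rounded shape never have total rounded size above $X$, then that shape uses at most $\lceil X/N\rceil$ machines. On the mesh there are $(1+\log\ell)^d$ rounded shapes, and rounding increases sizes by a factor of at most $2^d$. ∎

The rest of the section improves on this for the hypercube.

**Theorem 6.2.** *There is a randomized online allocator for the hypercube with competitive ratio $O(\log N/\log\log\log N)$ on all workloads with at most $2^{2^{n^{1/5}}}$ operations.*

Let $q=2^g$ be the largest power of two that is at most $(\ln n)/10$, and set

$$L=\lceil e^{5q}\rceil,\qquad m=Lg(g+1)/2,\qquad V=2^m,\qquad\varepsilon=e^{-3q}.$$

Then $g=\Theta(\log\log n)$ and $n^{1/4}\le L\le m=O(\sqrt n\,g^2)$.

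### 6.1 Allocating Within a Cell

A **cell** is a copy of $\{0,1\}^m$, whose $V$ elements we call **points**. Partition its coordinates into blocks, with $L$ blocks of size $j$ for each $j\in[g]$. A **$j$-line** is a subcube whose free coordinates form one block of size $j$. Each point lies on exactly $L$ of the $j$-lines, and two distinct points lie on at most one common line.

The cell receives a fixed workload of requests with dimensions in $[g]$, and it may reject some of them. A rejected request still counts as live until it is freed. A request of size $z$ has **weight** $\pi=16z/V$. We assume that the total weight $\lambda$ of the live requests never exceeds $1$.

Each request, accepted or not, receives a set of points called its **shadow**. Shadows may overlap. A point or set is **clear** if it meets no shadow of a live request.

**The algorithm.** Consider a request of dimension $j$, size $z=2^j$, and weight $\pi$. Let $\lambda$ be the total weight just before it arrives. Let $\Lambda=VL/z$ be the number of $j$-lines, and put

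$$p=e^{-\lambda z},\qquad\mu=Le^{-\lambda(z-1)} .$$

Call a point **crowded** if it lies on more than $2\mu$ clear $j$-lines. Call a $j$-line **eligible** if it is clear and has no crowded point.

1. If at least $\Lambda p/2$ lines are eligible, allocate a uniformly random eligible line. Otherwise reject the request.
2. Let $\alpha_x$ be the probability, given the history, that Step 1 allocates a line containing $x$. Select each point $x$ with probability $(\pi-\alpha_x)/(1-\alpha_x)$, independently of the other points and of Step 1. The shadow consists of the selected points together with the allocated line, if any.

A point lies on at most $2\mu$ eligible lines, so

$$\alpha_x\le\frac{2\mu}{\Lambda p/2}=\frac{4e^\lambda z}{V}\le\pi .$$

Step 2 is therefore well defined. Live allocations are disjoint, since each is clear when it is chosen and lies in its own shadow.

**Lemma 6.3.** *At any fixed time, every fixed set $Y$ of at most $2q$ points is clear with probability $(1\pm\varepsilon)e^{-\lambda|Y|}$, where $\lambda$ is the total weight at that time.*

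*Proof.* Consider a request of weight $\pi$, and condition on the entire history before it arrives. By construction, its shadow $S$ contains each point with probability exactly $\pi$.

Let $\eta=e^q/L\le e^{-4q}$. Since $V\ge2^L$, we have $\pi\le\eta/4$. Each line is allocated with probability at most $2/(\Lambda p)\le\pi\eta/8$. Two distinct points $x,y$ share at most one line, and Step 2 selects each point with probability at most $\pi$. Hence

$$\Pr[x,y\in S]\le\pi\eta/8+3\pi^2\le\pi\eta .$$

By the Bonferroni inequalities, $S$ meets $Y$ with probability between $\pi|Y|-2q^2\eta\pi$ and $\pi|Y|$. Using $e^{-t-t^2}\le1-t\le e^{-t}$ for $t\in[0,1/2]$, we get

$$\Pr[S\cap Y=\emptyset\mid\text{history}]=\exp\big(-\pi|Y|\pm2q^2\eta\pi\big). \tag{6}$$

The set of live requests at the given time is determined by the workload. Because (6) holds for every history, we may multiply it over these requests in order of arrival. As $\lambda\le1$, the set $Y$ is clear with probability $\exp(-\lambda|Y|\pm2q^2\eta)$. Finally, $4q^2\eta\le\varepsilon$. ∎

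**Lemma 6.4.** *Each request is rejected with probability at most $e^{-q}$.*

*Proof.* Use the notation of the algorithm, and note that $p\ge e^{-q}$ and $\mu\ge e^{4q}$.

Let $X$ be the number of clear $j$-lines. By Lemma 6.3, $\mathbb E[X]\ge(1-\varepsilon)\Lambda p$. Each $j$-line meets at most $zL$ of the $j$-lines, including itself. Applying Lemma 6.3 to disjoint pairs of lines gives

$$\mathbb E[X^2]\le(1+\varepsilon)\Lambda^2p^2+\Lambda zL\le(1+2\varepsilon)\Lambda^2p^2,$$

where we used $zL/\Lambda=z^2/V\le\varepsilon p^2$. Thus $\mathbb E[(X-\Lambda p)^2]\le4\varepsilon\Lambda^2p^2$, and

$$\Pr[X<3\Lambda p/4]\le64\varepsilon. \tag{7}$$

Next fix a point $x$. Let $I$ indicate that $x$ is clear, and let $Z$ count the clear $j$-lines through $x$, so that $ZI=Z$. Two distinct $j$-lines through $x$ contain $2z-1$ points in total. Lemma 6.3 gives

$$\mathbb E[I]\le(1+\varepsilon)e^{-\lambda},\qquad\mathbb E[Z]\ge(1-\varepsilon)e^{-\lambda}\mu,\qquad\mathbb E[Z^2]\le(1+\varepsilon)e^{-\lambda}(\mu+\mu^2).$$

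Consequently,

$$\mathbb E[(Z-\mu I)^2]\le(1+\varepsilon)\mu+4\varepsilon\mu^2\le5\varepsilon\mu^2 .$$

If $x$ is crowded then $Z-\mu I>\mu$, so $x$ is crowded with probability at most $5\varepsilon$. The expected number of $j$-lines containing a crowded point is therefore at most $5\varepsilon q\Lambda$. By Markov's inequality, this number exceeds $\Lambda p/4$ with probability at most $20qe^{-2q}$.

If neither this event nor the event in (7) occurs, then at least $\Lambda p/2$ lines are eligible. The rejection probability is at most $64e^{-3q}+20qe^{-2q}\le e^{-q}$. ∎

### 6.2 Proof of Theorem 6.2

First suppose that we know an integer $k$ such that the total live size never exceeds $kN$. We number machines in order of first use, so the cost is the number of machines used.

Send requests of dimension $0$, or of dimension greater than $n-2m$, to the segregated allocator. This uses at most $(2m+1)k$ machines. Divide the other dimensions into **bands** $(a,a+g]$, where $a$ is a multiple of $g$ and $a<n-2m$. Each band receives $32k$ main machines and $k$ spare machines.

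**The main machines.** Divide these into subcubes of dimension $a+m$. Regard each such subcube as a cell whose points are $a$-dimensional subcubes, so that a $j$-line is a subcube of dimension $a+j$. The number of cells is $C=32k\,2^{n-a-m}\ge V$.

Assign each request to a cell of least total live weight, counting rejected requests and breaking ties deterministically. The live requests of the band have total size at most $kN/2^a=CV/32$ points. The chosen cell therefore has total live size at most $V/32+q\le V/16$ after the assignment, so its weight is at most $1$.

The assignment depends only on the workload. Thus each cell sees a fixed workload, and the cells run the algorithm of Section 6.1 independently.

**The spare machines.** Divide each spare machine into $q$ subcubes of dimension $n-g$. Give one of these to each of the $g\le q$ dimensions in the band, and tile it by slots of that dimension. This is possible because $a+g\le n-g$. A rejected request takes a free spare slot of its dimension. If there is none, we declare a **failure** and send the request to the segregated allocator.

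Each dimension has spare slots of total size $kN/q$ processors, which is $CV/(32q)$ points. A failure therefore requires the live rejected requests of the band, including the current one, to have total size above $CV/(32q)$ points.

At a fixed time, this total is a sum of $C$ independent variables with values in $[0,V/16]$. By Lemma 6.4, its mean is at most $e^{-q}CV/32\le CV/(64q)$. By Hoeffding's inequality, it exceeds $CV/(32q)$ with probability at most

$$\exp\big(-C/(8q^2)\big)\le\exp\big(-2^{n^{1/4}}/(8q^2)\big).$$

A union bound over at most $2^{2^{n^{1/5}}}$ requests shows that the probability of any failure is at most $1/n$. Failures can cost at most $(n+1)k$ additional machines, by Lemma 6.1. The expected cost is therefore at most

$$33k\lceil n/g\rceil+(2m+1)k+\frac{(n+1)k}{n}=O\!\left(\frac{kn}{\log\log n}\right).$$

**Removing knowledge of $k$.** Start with $k=1$. Whenever a request would make the total live size exceed $kN$, double $k$ and start a new copy of the algorithm on new machines. The new copy serves this request and later ones, while earlier requests stay where they are. Each copy sees a fixed workload, and the values of $k$ sum to at most $4\,\mathrm{OPT}$. The expected total cost is $O(n/\log\log n)\cdot\mathrm{OPT}$. ∎

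## Appendix A: The Matching Scheduler

For completeness, we give a short proof of the upper bounds of [FKST93] in the model of Section 2.

**Claim A.1.** *There is a deterministic scheduler with competitive ratio $O((\log N/\log\log N)^d)$ on the $d$-dimensional mesh, and one with ratio $O(\log N/\log\log N)$ on the hypercube.*

*Proof.* Let $h$ be the smallest power of two with $h^h\ge\ell$, so that $h=\Theta(\log\ell/\log\log\ell)$. Round each side of each job down to one of the values $\max(1,\ell/h^j)$ with $j\in[h]$. This causes slowdown at most $h^d$ and leaves at most $h^d$ shapes. Give each shape its own submesh of side $\ell/h$, tiled by slots of that shape. Start an available job whenever a slot for it is free.

At every moment, either some submesh is full or every available job is running. Virtualization preserves work, and the total work is at most $N\cdot\mathrm{OPT}$. So moments of the first kind take total time at most $h^d\,\mathrm{OPT}$.

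For the second kind, form a chain by starting at the last job to finish and repeatedly moving to the last predecessor to finish. Some job of the chain is running at every moment of the second kind. The running times along the chain sum to at most $\mathrm{OPT}$, so these moments also take total time at most $h^d\,\mathrm{OPT}$.

For the hypercube, apply the same algorithm with $d=1$ and $\ell=N$. Every slot is an aligned interval of power-of-two length, and hence a subcube. ∎
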